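\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\hbar}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

{\large\bfseries Topological recursion for unitary Brownian motion at several times}

\medskip

The traces of powers of Brownian motion on the unitary group $U(N)$ are the Wilson loops of two-dimensional Yang--Mills theory along nested simple curves. Their cumulants have a genus expansion in powers of $1/N$. When all traces are taken at one time and all powers are positive, the coefficients are double Hurwitz numbers, which are known to obey the topological recursion. That result covers one loop and one of the two chiral sectors of the theory.

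In this paper, we prove a topological recursion for any number of times and for powers of either sign, in every genus and for every initial matrix. The spectral curve moves with time. The usual residues at its branch points are supplemented by residues along the diagonals, integrated over time. The new term cannot be dropped when the times differ. It vanishes when they agree, so that one ordinary topological recursion computes both chiral sectors and the coupling between them.

\medskip
\hrule

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Wilson loop cumulants}

In Yang--Mills theory on the plane, the holonomy around a growing simple loop performs a Brownian motion on the gauge group, with the enclosed area playing the role of time~\cite{dri,lev17}. Gross and Taylor interpreted the large $N$ expansion of the theory in terms of branched covers. There are two chiral sectors, corresponding to sheets that preserve or reverse orientation, and these are coupled to each other~\cite{gro-tay}. The leading order of a single trace was determined rigorously by Biane and by Rains~\cite{bia,rai}. L\'evy then obtained a convergent genus expansion for positive powers at one time and identified its coefficients with counts of branched covers~\cite{lev08}.

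Those counts are now known to satisfy the topological recursion of Chekhov, Eynard and Orantin~\cite{che-eyn,eyn-ora}. This leaves the problem of finding a topological recursion for the process as a whole, in which several loops and both orientations appear together. We solve this problem for the following quantities.

\begin{definition} \label{def:W}
Fix a probability measure $\nu$ on the unit circle that consists of finitely many atoms of rational mass. Let $U_t$ be Brownian motion on $U(N)$ for the metric $\langle X,Y\rangle = N\Tr(X^*Y)$, started at a matrix $U_0$ with empirical spectral measure $\nu$. For times $t_1,\ldots,t_n>0$ and non-zero integers $k_1,\ldots,k_n$, define the \emph{Wilson loop cumulants} $W_{g,n}$ by expanding the joint cumulant as
\[
\kappa\big(\Tr U_{t_1}^{k_1},\ldots,\Tr U_{t_n}^{k_n}\big) = \sum_{g=0}^\infty N^{2-2g-n}\, W_{g,n}(k_1,\ldots,k_n;t_1,\ldots,t_n).
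\]
\end{definition}

\begin{remark}
Three comments on Definition~\ref{def:W} are in order.
\begin{itemize}
\item The coefficients depend on $\nu$ but not on $N$. The expansion exists and converges for every $N$ that is compatible with $\nu$, as we show in Corollary~\ref{cor:closed}. It is unique, since there are infinitely many such $N$.
\item Every unitary matrix is allowed as $U_0$. The plane corresponds to $U_0=I$, while a general $U_0$ prescribes the holonomy on the inner boundary of an annulus.
\item The integer $k_i$ is the number of times that the $i$th loop is traversed, and its sign records the orientation.
\end{itemize}
\end{remark}

Some values are collected in Appendix~\ref{sec:table}.

\subsection{The main theorem}

We state the result first and then describe the recursion that appears in it. The symbol $\Res_{z=0,\infty}$ denotes the sum of the residues at $0$ and $\infty$. Iterated residues are evaluated from right to left.

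\begin{theorem} \label{thm:main}
Consider the family of spectral curves
\begin{equation} \label{eq:curve}
x_t(z) = z\exp(t\,y(z)) \qquad\text{and}\qquad y(z) = \int \frac{1+vz}{2(1-vz)}\,\dd\nu(v).
\end{equation}
The recursion~\eqref{eq:recursion} below is well defined on this family. It produces multidifferentials $\omega_{g,n}(z_1,t_1;\ldots;z_n,t_n)$ that are rational in all of their arguments and symmetric in the pairs $(z_i,t_i)$. For $g\geq0$, $n\geq1$, times $0<t_1\leq\cdots\leq t_n$ and non-zero integers $k_1,\ldots,k_n$, we have
\[
W_{g,n}(k_1,\ldots,k_n;t_1,\ldots,t_n) = \Res_{z_1=0,\infty}\cdots\Res_{z_n=0,\infty}\ \omega_{g,n}(z_1,t_1;\ldots;z_n,t_n)\prod_{i=1}^n x_{t_i}(z_i)^{-k_i}.
\]
\end{theorem}

Although $x_t$ is transcendental, its logarithmic differential
\[
\xi_t = \frac{\dd x_t}{x_t} = \frac{\dd z}{z} + t\,\dd y
\]
is rational. The zeroes of $\xi_t$ are the \emph{branch points} at time $t$. They lie in $\mathbb{C}^*$, and $\dd y$ does not vanish at any of them. They are simple unless $-1/t$ is a critical value of $zy'(z)$, which happens for only finitely many $t$. Near a simple branch point $a$, let $\sigma_a$ be the non-trivial holomorphic involution that fixes $a$ and preserves $x_t$.

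The initial data are
\[
\omega_{0,1}(z,t) = y(z)\,\xi_t(z) \qquad\text{and}\qquad \omega_{0,2}(z_1,t_1;z_2,t_2) = B(z_1,z_2) = \frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}.
\]
Now suppose that $2g-2+n>0$. Put $S=\{2,\ldots,n\}$ and write $\zz_I$ for the list of pairs $(z_i,t_i)$ with $i\in I$. Form the quadratic expression
\[
\R_t(z,z') = \omega_{g-1,n+1}(z,t;z',t;\zz_S) + \sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}^{\circ} \omega_{g_1,|I|+1}(z,t;\zz_I)\,\omega_{g_2,|J|+1}(z',t;\zz_J),
\]
where terms of negative genus are zero and the circle indicates that products containing $\omega_{0,1}$ are omitted. The recursion reads
\begin{align}
\omega_{g,n}(z_1,t_1;\zz_S) ={}& \sum_{\xi_{t_1}(a)=0} \Res_{z=a}\ \frac{\dd z_1}{z_1-z}\,\frac{\R_{t_1}(z,\sigma_a(z))}{\big(y(z)-y(\sigma_a(z))\big)\,\xi_{t_1}(z)} \notag\\
&+\frac12\sum_{j=2}^n\int_{t_j}^{t_1}\bigg[\Res_{z=z_j} B(z_1,z)\,\frac{\R_s(z,z)}{\xi_s(z)^2}\bigg]\dd s. \label{eq:recursion}
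\end{align}
It is applied for generic $z_1,\ldots,z_n$ and for positive times in any order, provided that the branch points at time $t_1$ are simple. The proof will show that the output extends continuously to the remaining values of $t_1$.

\subsection{Earlier work}

Suppose that all times equal $t$ and that all $k_i$ are positive. Up to the factor $\prod k_ie^{-k_it/2}$, the cumulant $W_{g,n}$ is then a double Hurwitz number in the normalisation of Do and Karev~\cite{do-kar}, with weights $q_m=\int v^m\,\dd\nu$ and $s=-t$. They conjectured topological recursion for finitely many non-zero weights, and this was proved by Borot, Do, Karev, Lewa\'nski and Moskovsky~\cite{bdklm}. The theorem of Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{bdks24} allows a rational generating series of weights, so it contains this case of Theorem~\ref{thm:main}. More recently, Hahn and Kramer have obtained spectral curves from the flows of more general cut-and-join operators~\cite{hah-kra}.

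On the probabilistic side, Gaussian fluctuations were established by L\'evy and Ma\"ida at one time and by C\'ebron and Kemp at several times~\cite{lev-mai,ceb-kem}. Dahlqvist studied the large $N$ behaviour of higher cumulants~\cite{dah}. For Hermitian matrices coupled in a chain, Eynard and Prats Ferrer proved topological recursion for the correlators of the matrix at one end of the chain~\cite{eyn-pra}.

The closest relatives of our differentials are the mixed differentials in the work of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin on the $x$--$y$ swap and symplectic duality~\cite{abdks22,abdks23}. These are attached to two functions on a curve, satisfy loop equations, have poles on diagonals, and are related to each other by sums over graphs. We do not know of an earlier quadratic residue recursion for arbitrarily many times, nor of a proof of topological recursion for powers of mixed sign. Nor, as far as we know, has either statement been recorded as a formal conjecture.

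Our proof draws on three known techniques. The conversion of difference operators into nested residues is that of Borodin and Corwin~\cite{bor-cor}. The passage from a sum over graphs to a rational differential, along with the counting of pole orders, follows Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{bdks22,bdks24}. At the branch points, we symmetrise a cut-and-join equation and apply the linear loop equations. This method goes back to Eynard, Mulase and Safnuk~\cite{eyn-mul-saf}, and we use the version of Do and Karev~\cite{do-kar}, which rests on the fact that differentiation in the flow parameter preserves those equations.

\subsection{Consequences and scope}

When the times coincide, the second line of equation~\eqref{eq:recursion} is zero and the first line is the usual topological recursion.

\begin{corollary} \label{cor:equal}
Suppose that the branch points at time $t$ are simple, and let $\omega_{g,n}$ be given by the ordinary topological recursion for $(\log x_t,y,B)$. Put $o_i=0$ if $k_i>0$ and $o_i=\infty$ if $k_i<0$. For $2g-2+n>0$, we have
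\[
W_{g,n}(k_1,\ldots,k_n;t,\ldots,t) = \Res_{z_1=o_1}\cdots\Res_{z_n=o_n}\ \omega_{g,n}\prod_{i=1}^n x_t(z_i)^{-k_i}.
\]
\end{corollary}

Thus, the two chiral sectors are the expansions of one family of differentials at two points of one curve. Their coupling is obtained by expanding some variables at each point. For $U_0=I$, the branch points solve $z^2+(t-2)z+1=0$. The only positive time at which they collide is $t=4$, the location of the Durhuus--Olesen transition~\cite{dur-ole}.

Our results concern nested simple loops. We make no claim about loops that cross, families of loops that are not nested, or Yang--Mills theory on closed surfaces.

\begin{itemize}
\item In Section~\ref{sec:combinatorics}, we express the cumulants as residues of explicit rational differentials $\Omega_{g,n}$ and derive a cut-and-join equation in each time separately.
\item In Section~\ref{sec:low}, we calculate $\Omega_{0,3}$ and $\Omega_{1,1}$. The first calculation shows that the second line of the recursion is necessary.
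\item In Section~\ref{sec:proof}, we locate the poles of $\Omega_{g,n}$ and determine its principal parts, which proves Theorem~\ref{thm:main}.
\end{itemize}

\section{Combinatorics of Wilson loop cumulants} \label{sec:combinatorics}

\subsection{A sum over graphs}

Write $\h=1/N$ and $\varsigma(w)=e^{w/2}-e^{-w/2}$. We identify polynomial class functions on $U(N)$ with symmetric Laurent polynomials in the eigenvalues $v_1,\ldots,v_N$, and put $p_k=\sum_a v_a^k$. By the Weyl character formula, the generator of Brownian motion acts on these functions as
\[
L = -\frac{\h}{2}\,\Delta^{-1}\bigg[\sum_{a=1}^N\Big(v_a\frac{\partial}{\partial v_a}\Big)^2-\frac{N^3-N}{12}\bigg]\Delta, \qquad\text{where}\qquad \Delta=\prod_{a<b}\frac{v_a-v_b}{\sqrt{v_av_b}}.
\]
It is diagonal in the basis of characters, so $e^{tL}$ is defined for all real $t$. For $k>0$, one obtains the well-known formula~\cite{rai,lev08}
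\begin{equation} \label{eq:Lp}
Lp_k = -\frac k2\,p_k-\frac{k\h}{2}\sum_{l=1}^{k-1}p_l\,p_{k-l}.
\end{equation}

Attach variables $(z_i,u_i)$ to each index $i$. Define vertex and edge weights by
\begin{align*}
V_i &= -\frac{1}{\varsigma(\h u_i)}\exp\bigg(u_i\,y(z_i)-\frac1\h\int_{-\h u_i/2}^{\h u_i/2}y(z_ie^r)\,\dd r\bigg),\\
E_{ij} &= \frac{z_iz_j\,\varsigma(\h u_i)\,\varsigma(\h u_j)}{(z_i-z_j)^2-z_iz_j\,\varsigma\big(\tfrac12\h(u_i+u_j)\big)^2},
\end{align*}
where $z_i$ is close to $0$ or $\infty$ in the first formula. For a finite set $I$ of indices, let
\[
Z_I=\prod_{i\in I}V_i\prod_{\{i,j\}\subseteq I}(1+E_{ij}) \qquad\text{and}\qquad C_I=\prod_{i\in I}V_i\ \sum_{\Gamma}\ \prod_{\{i,j\}\in\Gamma}E_{ij}.
\]
Here, $\Gamma$ runs over the connected simple graphs with vertex set $I$. Decomposing a graph into its components expresses $Z_I$ as the sum over set partitions of $I$ of the product of $C$ over the blocks.

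\begin{proposition} \label{prop:graphs}
Let $0<t_1\leq\cdots\leq t_n$ and set $u_i=k_it_i$. Then
\[
\mathbb{E}\prod_{i=1}^n\Tr U_{t_i}^{k_i} = \Res_{z_1=0,\infty}\cdots\Res_{z_n=0,\infty}\ Z_{\{1,\ldots,n\}}\prod_{i=1}^n x_{t_i}(z_i)^{-k_i}\frac{\dd z_i}{z_i}.
\]
The joint cumulant is given by the same formula with $C$ in place of $Z$.
\end{proposition}

\begin{proof}
By the Markov property, the left side is the value at $U_0$ of $A_1\cdots A_n1$, where $A_i=e^{t_iL}p_{k_i}e^{-t_iL}$. Put $w_i=\h u_i$. Conjugating multiplication by $v_a^{k_i}$ with the heat operator, and then with $\Delta$, gives
\[
A_i=\sum_{a=1}^N\big(e^{-w_i/2}v_a\big)^{k_i}\prod_{b\neq a}\frac{e^{-w_i/2}v_a-e^{w_i/2}v_b}{v_a-v_b}\ T_{i,a},
\]
where $T_{i,a}$ replaces $v_a$ with $e^{-w_i}v_a$. Introduce the function
\[
f_i(v)=e^{-w_i/2}\,\frac{1-vz_ie^{w_i/2}}{1-vz_ie^{-w_i/2}}.
\]
If the $v_a$ are distinct, then the residue theorem shows that every Laurent polynomial $\phi$ satisfies
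\begin{equation} \label{eq:onestep}
\sum_{a=1}^N\phi\big(e^{w_i/2}/v_a\big)\prod_{b\neq a}\frac{e^{-w_i/2}v_a-e^{w_i/2}v_b}{v_a-v_b} = -\frac{1}{\varsigma(w_i)}\Res_{z_i=0,\infty}\phi(z_i)\prod_{b=1}^Nf_i(v_b)\,\frac{\dd z_i}{z_i}.
\end{equation}
Moreover, $T_{i,a}$ multiplies $\prod_bf_j(v_b)$ by the value at $z_i=e^{w_i/2}/v_a$ of
\[
\frac{f_j(e^{-w_i/2}/z_i)}{f_j(e^{w_i/2}/z_i)}=1+E_{ij}.
\]
In the expansion of this expression at $z_j=0$ or $z_j=\infty$, each coefficient is a Laurent polynomial in $z_i$. So we may apply equation~\eqref{eq:onestep} coefficient by coefficient for $i=n,n-1,\ldots,1$ in turn, to obtain
\[
A_1\cdots A_n1=\Res_{z_1=0,\infty}\cdots\Res_{z_n=0,\infty}\ \prod_{i<j}(1+E_{ij})\prod_{i=1}^n\bigg[-\frac{z_i^{-k_i}}{\varsigma(w_i)}\prod_{b=1}^Nf_i(v_b)\,\frac{\dd z_i}{z_i}\bigg].
\]
Both sides are Laurent polynomials in $v_1,\ldots,v_N$, so the eigenvalues need not be distinct. At the eigenvalues of $U_0$, we have
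\[
\prod_{b=1}^Nf_i(v_b)=\exp\bigg(-\frac1\h\int_{-w_i/2}^{w_i/2}y(z_ie^r)\,\dd r\bigg),
\]
which proves the first statement. That statement also applies to every subfamily of the traces, and iterated residues factorise over disjoint sets of variables. The second statement now follows from the relation between moments and cumulants.
\end{proof}

\subsection{Generating differentials}

From now on, we hold $y$ fixed and treat $\h$ as a variable. The vertex weight expands as
\begin{equation} \label{eq:V}
V_i=-\frac{1}{\varsigma(\h u_i)}\exp\bigg(-\sum_{l=1}^\infty\frac{\h^{2l}u_i^{2l+1}}{4^l\,(2l+1)!}\Big(z_i\frac{\partial}{\partial z_i}\Big)^{2l}y(z_i)\bigg).
\end{equation}
It is odd in $\h$, whereas $E_{ij}$ is even and divisible by $\h^2u_iu_j$. Since a connected graph on $n$ vertices has at least $n-1$ edges, we can write
\[
C_{\{1,\ldots,n\}}=\sum_{g=0}^\infty\h^{2g-2+n}\,Q_{g,n}.
\]
We have $Q_{0,1}=-1/u_1$. Every other $Q_{g,n}$ is a polynomial in $u_1,\ldots,u_n$ whose coefficients are rational in $z_1,\ldots,z_n$. For $g>0$, the polynomial $Q_{g,1}$ is divisible by $u_1$.

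\begin{definition} \label{def:Omega}
Let $\D_i$ act on differentials in $z_i$ by $\D_i\eta=\dd_i(\eta/\xi_{t_i}(z_i))$. Put $\Omega_{0,1}=\omega_{0,1}$ and, for $(g,n)\neq(0,1)$, put
\[
\Omega_{g,n}(z_1,t_1;\ldots;z_n,t_n)=\sum_{m_1,\ldots,m_n\geq0}\ \prod_{i=1}^n(t_i\D_i)^{m_i}\bigg(\big[u_1^{m_1}\cdots u_n^{m_n}\big]Q_{g,n}\ \prod_{i=1}^n\frac{\dd z_i}{z_i}\bigg).
\]
\end{definition}

The sum is finite, so $\Omega_{g,n}$ is rational and symmetric. The times enter its denominator only through the $\xi_{t_i}(z_i)$. Note also that $\Omega_{0,2}=B$.

\begin{corollary} \label{cor:closed}
The expansion of Definition~\ref{def:W} exists and converges. For $0<t_1\leq\cdots\leq t_n$, its coefficients are
\[
W_{g,n}(k_1,\ldots,k_n;t_1,\ldots,t_n)=\Res_{z_1=0,\infty}\cdots\Res_{z_n=0,\infty}\ \Omega_{g,n}\prod_{i=1}^nx_{t_i}(z_i)^{-k_i}.
\]
\end{corollary}

\begin{proof}
Write $y(z)=\frac12+\sum_{m\geq1}q_mz^m$ near $z=0$. For $u_i=k_it_i$, we have
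\begin{equation} \label{eq:xV}
x_{t_i}(z_i)^{-k_i}\,V_i=-\frac{z_i^{-k_i}\,e^{-u_i/2}}{\varsigma(\h u_i)}\exp\bigg(-\sum_{m=1}^\infty q_m\frac{\varsigma(m\h u_i)}{m\h}\,z_i^m\bigg),
\end{equation}
and there is a similar expansion at $\infty$. The residue in Proposition~\ref{prop:graphs} involves only finitely many terms of these series and of the expansions of the $E_{ij}$. If $n\geq2$, then the denominator $\varsigma(\h u_i)$ is cancelled by an edge at $i$. If $n=1$, then it is cancelled by a factor $\varsigma(m\h u_1)$, because $k_1\neq0$. In either case, $\h^{2-n}$ times the cumulant is given by an entire function of $\h$. Its Taylor coefficients are obtained by replacing $C_{\{1,\ldots,n\}}$ with $Q_{g,n}$.

Exact differentials have no residues, so $k_i\Res x_{t_i}^{-k_i}\eta=\Res x_{t_i}^{-k_i}\D_i\eta$. Hence, each factor $u_i=k_it_i$ may be replaced with $t_i\D_i$. In the remaining case $(g,n)=(0,1)$, we use
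\[
-\frac{1}{kt}\Res x_t^{-k}\,\frac{\dd z}{z}=\frac1k\Res x_t^{-k}\,\dd y=\Res x_t^{-k}\,y\,\xi_t. \qedhere
\]
\end{proof}

\subsection{The cut-and-join equation}

Equation~\eqref{eq:Lp} describes how a cumulant depends on its latest time. We need the stronger fact that the differentials obey the same equation in each of their times, regardless of order. For positive integers $k$ and $l$, define
\begin{align*}
\langle k\mid I\rangle_g&=\Res_{z=0}\ x_t(z)^{-k}\,\Omega_{g,|I|+1}(z,t;\zz_I),\\
\langle k,l\mid I\rangle_g&=\Res_{z=0}\Res_{z'=0}\ x_t(z)^{-k}\,x_t(z')^{-l}\,\Omega_{g,|I|+2}(z,t;z',t;\zz_I).
\end{align*}
These remain multidifferentials in the variables indexed by $I$.

\begin{proposition}[Cut-and-join equation] \label{prop:cutjoin}
We have $\langle k,l\mid S\rangle_g=\langle l,k\mid S\rangle_g$ and
\[
\frac{\partial}{\partial t}\langle k\mid S\rangle_g=-\frac k2\langle k\mid S\rangle_g-\frac k2\sum_{l=1}^{k-1}\bigg[\langle l,k-l\mid S\rangle_{g-1}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}\langle l\mid I\rangle_{g_1}\,\langle k-l\mid J\rangle_{g_2}\bigg].
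\]
\end{proposition}

\begin{proof}
Use the indices $0$ and $0'$ for the variables $(z,kt)$ and $(z',lt)$. Let $M_k$ and $M_{k,l}$ be the right side of Proposition~\ref{prop:graphs} for one and for two traces at time $t$. The residues at $\infty$ vanish, since $k,l>0$. By equation~\eqref{eq:xV}, these expressions are therefore polynomials in finitely many of the $q_m$, with coefficients that are meromorphic in $\h$. We claim that
\begin{equation} \label{eq:M}
M_{k,l}=M_{l,k}\qquad\text{and}\qquad\frac{\partial M_k}{\partial t}=-\frac k2M_k-\frac{k\h}{2}\sum_{l=1}^{k-1}M_{l,k-l},
\end{equation}
identically in $\h$ and the $q_m$. At $\h=1/N$ and $q_m=\h\,p_m(v_1,\ldots,v_N)$, these equations follow from Proposition~\ref{prop:graphs} and equation~\eqref{eq:Lp}. For large $N$, the relevant power sums are algebraically independent. The claim follows, because the points $\h=1/N$ accumulate at $0$.

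Now fix $I\subseteq S$ and make the substitution
\[
q_m\longmapsto q_m-\h\sum_{j\in I}\varsigma(m\h u_j)\,z_j^{-m},
\]
which does not involve $t$. In view of the identity
\[
\exp\bigg(\sum_{m=1}^\infty\frac{\varsigma(m\h u_i)\,\varsigma(m\h u_j)}{m}\,\frac{z_i^m}{z_j^m}\bigg)=1+E_{ij},
\]
the substitution multiplies equation~\eqref{eq:xV} by $\prod_{j\in I}(1+E_{ij})$ for $i=0,0'$. After multiplying by $Z_I$, we find that the equations~\eqref{eq:M} remain true when $Z_{\{0\}}$ and $Z_{\{0,0'\}}$ are replaced with $Z_{\{0\}\cup I}$ and $Z_{\{0,0'\}\cup I}$.

Separating the components that contain $0$ or $0'$ gives
\begin{align*}
Z_{\{0\}\cup I}&=\sum_{J\subseteq I}C_{\{0\}\cup J}\,Z_{I\setminus J},\\
Z_{\{0,0'\}\cup I}&=\sum_{J\subseteq I}\bigg[C_{\{0,0'\}\cup J}+\sum_{J_1\sqcup J_2=J}C_{\{0\}\cup J_1}\,C_{\{0'\}\cup J_2}\bigg]Z_{I\setminus J}.
\end{align*}
The equations~\eqref{eq:M} are linear and $Z_\emptyset=1$. By induction on $|J|$, they hold with $C_{\{0\}\cup J}$ and the expression in brackets in place of $Z_{\{0\}}$ and $Z_{\{0,0'\}}$. Take $J=S$, extract a coefficient in $\h$, and replace each $u_j$ with $t_j\D_j$ as in Definition~\ref{def:Omega}. Integrating by parts in $z$ and $z'$ as in Corollary~\ref{cor:closed} then gives both statements. For the first, note that the sum of products is symmetric in $k$ and $l$ by itself.
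\end{proof}

\section{Low genus calculations} \label{sec:low}

\subsection*{Calculation of $\Omega_{0,3}$}

Only the three paths on $\{1,2,3\}$ contribute to $Q_{0,3}$. With the notation $\varphi_t=t/(\xi_0\,\xi_t)$, we obtain
\[
\Omega_{0,3}=-\sum_{\text{cyclic}}\dd_1\Big[\varphi_{t_1}(z_1)\,B(z_1,z_2)\,B(z_1,z_3)\Big].
\]
As a differential in $z_1$, its principal part at $z_1=z_2$ is
\[
\dd_2\Big[\big(\varphi_{t_1}(z_2)-\varphi_{t_2}(z_2)\big)\,B(z_1,z_2)\,B(z_2,z_3)\Big],\qquad\text{where}\qquad\varphi_{t_1}-\varphi_{t_2}=\frac{t_1-t_2}{\xi_{t_1}\xi_{t_2}}=\int_{t_2}^{t_1}\frac{\dd s}{\xi_s^2}.
\]
Since $\R_s(z,z)=2B(z,z_2)B(z,z_3)$ in this case, we recognise the term $j=2$ in the second line of equation~\eqref{eq:recursion}. In particular, $\Omega_{0,3}$ has a triple pole along $z_1=z_2$ whenever $t_1\neq t_2$. The first line of the recursion cannot produce such a pole.

\subsection*{Calculation of $\Omega_{1,1}$}

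Equation~\eqref{eq:V} gives $Q_{1,1}=\frac1{24}\big(u+u^2(z\partial_z)^2y\big)$, and so
\[
\Omega_{1,1}=\frac{t}{24}\,\D\Big[\frac{\dd z}{z}\Big]+\frac{t^2}{24}\,\D^2\Big[(z\partial_z)^2y\ \frac{\dd z}{z}\Big].
\]
For $U_0=I$, we have $y=\frac12+z+z^2+\cdots$, from which $W_{1,1}(1;t)=0$ and $W_{1,1}(2;t)=\big(\frac12t^2-\frac16t^3\big)e^{-t}$. These agree with the exact expectations
\[
\mathbb{E}\Tr U_t=Ne^{-t/2}\qquad\text{and}\qquad\mathbb{E}\Tr U_t^2=Ne^{-t}\big(\cosh(t/N)-N\sinh(t/N)\big).
\]

\section{Proof of the main theorem} \label{sec:proof}

\subsection{The structure of the differentials}

Throughout this section, all times are positive and $2g-2+n>0$. Let $a$ be a simple branch point with involution $\sigma$. A meromorphic differential $\eta$ satisfies the \emph{linear loop equation} at $a$ if $\eta+\sigma^*\eta$ is holomorphic there~\cite{bor-eyn-ora}. A holomorphic $\sigma$-invariant differential vanishes at $a$, so the function $(\eta+\sigma^*\eta)/\xi_t$ is then holomorphic as well.

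\begin{proposition} \label{prop:poles}
The poles of $\Omega_{g,n}$ lie on the hypersurfaces $\xi_{t_i}(z_i)=0$ and $z_i=z_j$. For generic $z_2,\ldots,z_n$, it satisfies the linear loop equation in $z_1$ at each simple branch point of time $t_1$.
\end{proposition}

\begin{proof}
Fix generic $z_2,\ldots,z_n$ and write $\Omega_{g,n}=\sum_m\D_1^m\eta_m$, where $\eta_m$ comes from the coefficient of $u_1^m$ in $Q_{g,n}$. The poles of $\eta_m$ lie among $0$, $\infty$, the poles of $y$, and the points $z_j$.

At $0$ and $\infty$, the differential $\eta_m$ has at most a simple pole and $\xi_{t_1}$ has a simple pole. So $\D_1^m\eta_m$ is holomorphic there for $m\geq1$. If $n=1$, then $\eta_0=0$. If $n\geq2$, then $\eta_0$ is holomorphic there, since each $E_{1j}$ vanishes at $z_1=0$ and $z_1=\infty$.

Each pole of $y$ is simple, and $\xi_{t_1}$ has a double pole at that point. Thus, $\D_1$ reduces the order of a pole there by one, and removes a pole of order at most two altogether. In the exponential of equation~\eqref{eq:V}, the coefficient of $u_1^m$ has a pole of order at most $m$. Consequently, the pole of $\eta_m$ has order at most $m$ if $n\geq2$, and at most $m+1$ if $n=1$. In the latter case we have $m\geq1$, so $\D_1^m\eta_m$ is always holomorphic. The first statement follows by symmetry.

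Finally, $\eta_m$ is holomorphic at the branch points. The operator $\D_1$ preserves the linear loop equation, because $\D_1\eta+\sigma^*\D_1\eta=\dd\big((\eta+\sigma^*\eta)/\xi_{t_1}\big)$.
\end{proof}

The next result supplies the lower limit of integration in equation~\eqref{eq:recursion}.

\begin{proposition} \label{prop:diagonal}
If $t_i=t_j$, then $\Omega_{g,n}$ has no pole along $z_i=z_j$.
\end{proposition}

\begin{proof}
Write $\Omega=\Omega_{g,n}(z,t;z',t;\zz_I)$, with the variables indexed by $I$ fixed and generic. Suppose that $\Omega$ has a pole of exact order $M\geq1$ along $z=z'$. Use $x=x_t(z)$ and $x'=x_t(z')$ as coordinates near $(0,0)$. By Proposition~\ref{prop:poles}, the product $(x-x')^M\Omega$ is holomorphic there. So we can write $\Omega=\sum_K\Omega^{(K)}$, where $\Omega^{(K)}$ is homogeneous of degree $K$ under simultaneous scaling of $x$ and $x'$, and has the form of a polynomial times $\dd x\,\dd x'/(x-x')^M$.

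We first show that $\Omega^{(K)}=0$ for $K\leq0$. Replace $(z,z')$ with $(\epsilon z,\epsilon z')$ in Definition~\ref{def:Omega} and let $\epsilon\to0$. In these two variables, the exponential in equation~\eqref{eq:V} tends to $1$, and $\D$ tends to the operator that applies $z\partial_z$ to the coefficient of $\dd z/z$. The weight of an edge from $z$ or $z'$ to an element of $I$ tends to zero. If $I$ is non-empty, then every connected graph contains such an edge, so $\Omega$ tends to zero. If $I$ is empty, then the sum over graphs tends to
\[
\frac{zz'}{(z-z')^2-zz'\,\varsigma\big(\tfrac12\h(u+u')\big)^2}.
\]
Here we have $g>0$, so the coefficient of $\h^{2g}$ is divisible by $u+u'$. This factor becomes $t(z\partial_z+z'\partial_{z'})$, which annihilates homogeneous functions of degree zero. Again, $\Omega$ tends to zero.

Next, we show that $\Omega^{(K)}$ has no pole for $K>M$. The symmetry of $\Omega$ and the first statement of Proposition~\ref{prop:cutjoin} imply that, for $k,l\geq1$, the coefficient of $x^{k-1}x'^{\,l-1}\,\dd x\,\dd x'$ is the same in the two expansions $|x'|\ll|x|$ and $|x|\ll|x'|$. By the residue theorem in $x'$, this means that
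\[
\Res_{x'=x}\ (x/x')^l\,\Omega^{(K)}=0\qquad\text{for }l=1,\ldots,K-1.
\]
The left side is a polynomial in $l$ of degree less than $M$, which vanishes identically only if $\Omega^{(K)}$ has no pole at $x'=x$. This proves the assertion.

It follows that the non-zero function
\[
c(z)=\lim_{z'\to z}\Big(1-\frac{x'}{x}\Big)^M\frac{\Omega}{\xi_t(z)\,\xi_t(z')}
\]
is a polynomial in $x_t(z)$ with no constant term. It is also rational in $z$, since $1-x'/x$ is asymptotic to $(z-z')\,\xi_t(z)/\dd z$. This is impossible, because $x_t$ has an essential singularity at each pole of $y$.
\end{proof}

We can now rewrite the cut-and-join equation on the spectral curve. Put
\[
h_{g,I}(z,t)=\frac{\Omega_{g,|I|+1}(z,t;\zz_I)}{\xi_t(z)},
\]
so that $h_{0,\emptyset}=y$. Let $\widetilde\Omega$ agree with $\Omega$, except that
\[
\widetilde\Omega_{0,2}(z,t;z',t)=B(z,z')-\frac{\dd x_t(z)\,\dd x_t(z')}{(x_t(z)-x_t(z'))^2}.
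\]
By Proposition~\ref{prop:diagonal}, it makes sense to define
\[
H(z,t)=\frac{\widetilde\Omega_{g-1,n+1}(z,t;z,t;\zz_S)}{\xi_t(z)^2}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}h_{g_1,I}\,h_{g_2,J}.
\]
This is rational in $z$, since the diagonal value of $\widetilde\Omega_{0,2}$ is a multiple of the Schwarzian derivative of $x_t$.

\begin{corollary} \label{cor:flow}
The function $h=h_{g,S}$ satisfies
\begin{equation} \label{eq:burgers}
\frac{\partial h}{\partial t}\bigg|_x=-\frac12\,x\frac{\partial H}{\partial x},
\end{equation}
where $x=x_t(z)$. Equivalently, at fixed $z$, we have
\begin{equation} \label{eq:flow}
\frac{\partial}{\partial t}\,\Omega_{g,n}(z,t;\zz_S)=-\frac12\,\dd_z\big(H-2yh\big).
\end{equation}
\end{corollary}

\begin{proof}
Near $z=0$, we have $h_{g,I}=\sum_{k\geq1}\langle k\mid I\rangle_g\,x^k$, apart from the additional constant term $\frac12$ in $h_{0,\emptyset}$. By Propositions~\ref{prop:poles} and~\ref{prop:diagonal}, the multidifferential $\widetilde\Omega_{g-1,n+1}(z,t;z',t;\zz_S)$ is holomorphic near $(0,0)$. Its quotient by $\xi_t(z)\xi_t(z')$ is therefore $\sum_{k,l\geq1}\langle k,l\mid S\rangle_{g-1}\,x^kx'^{\,l}$. Here, we use the fact that the term subtracted from $B$ contributes nothing to the iterated residues. Multiplying Proposition~\ref{prop:cutjoin} by $x^k$ and summing now gives equation~\eqref{eq:burgers} near $z=0$.

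We have $\partial_t|_x=\partial_t|_z-y\,x\partial_x$ and $x\partial_xh=\dd h/\xi_t$. So equation~\eqref{eq:burgers} is an identity between rational functions of $z$, and it holds everywhere. Finally, $\partial_t\xi_t=\dd y$, so that $\partial_t(h\xi_t)=y\,\dd h+h\,\dd y-\frac12\dd H$ at fixed $z$.
\end{proof}

\subsection{From the flow equation to the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $2g-2+n$ that $\omega_{g,n}$ is well defined and equal to $\Omega_{g,n}$. Rationality, symmetry and continuity in the times then follow from Definition~\ref{def:Omega}, and the formula for $W_{g,n}$ is Corollary~\ref{cor:closed}. The cases $(0,1)$ and $(0,2)$ hold by definition.

By the inductive hypothesis, $\R_t$ may be formed from the differentials $\Omega$. If $n\geq2$, then Proposition~\ref{prop:diagonal} shows that $\R_t(z,z)$ is defined, and we have
\begin{equation} \label{eq:HR}
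H-2yh=\frac{\R_t(z,z)}{\xi_t(z)^2}.
\end{equation}
If $n=1$, then the second line of the recursion is empty.

Fix generic $z_2,\ldots,z_n$. In particular, we assume that they are distinct and that $\xi_s(z_j)\neq0$ for all real $s$. By Proposition~\ref{prop:poles}, the differential $\Omega_{g,n}$ is holomorphic at $z_1=\infty$ and is the sum of its principal parts at the branch points and at the $z_j$. That is,
\[
\Omega_{g,n}(z_1,t_1;\zz_S)=\sum_{\xi_{t_1}(a)=0}\Res_{z=a}\frac{\dd z_1}{z_1-z}\,\Omega_{g,n}(z,t_1;\zz_S)+\sum_{j=2}^n\Res_{z=z_j}\frac{\dd z_1}{z_1-z}\,\Omega_{g,n}(z,t_1;\zz_S).
\]
Lemma~\ref{lem:branch} below identifies the first sum with the first line of equation~\eqref{eq:recursion}. Lemma~\ref{lem:diagonal} identifies the second sum with the second line. Hence, $\Omega_{g,n}=\omega_{g,n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
At equal times, $\omega_{g,n}$ is holomorphic near $\{0,\infty\}^n$ by Propositions~\ref{prop:poles} and~\ref{prop:diagonal}. Of the two points $0$ and $\infty$, the function $x_t^{-k_i}$ has a pole only at $o_i$. All other residues in Theorem~\ref{thm:main} therefore vanish.
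\end{proof}

It remains to prove the two lemmas. In both, $\R_t$ is formed from the differentials $\Omega$.

\begin{lemma} \label{lem:branch}
Let $a$ be a simple branch point at time $t$, with involution $\sigma$. Then
\[
\Omega_{g,n}(z,t;\zz_S)-\frac{\R_t(z,\sigma(z))}{\big(y(z)-y(\sigma(z))\big)\,\xi_t(z)}
\]
is holomorphic at $z=a$.
\end{lemma}

\begin{proof}
Write $f^\sigma=f\circ\sigma$ for a function $f$. The point $a$, the involution $\sigma$ and the branch value $x_t(a)$ vary holomorphically with $t$. The function $h+h^\sigma$ descends to a meromorphic function of $(x,t)$ whose only possible pole is along $x=x_t(a)$. By the linear loop equation, this pole is absent. So $h+h^\sigma$ is jointly holomorphic in $(x,t)$, and so is its derivative in $t$ at fixed $x$.

Add equation~\eqref{eq:burgers} over the two sheets. We find that $x\partial_x(H+H^\sigma)$ is holomorphic in $x$. Since $H+H^\sigma$ is meromorphic in $x$ and $x_t(a)\neq0$, it follows that $H+H^\sigma$ is holomorphic at $a$.

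Now consider
\[
T=\frac{\Omega_{g-1,n+1}(z,t;\sigma(z),t;\zz_S)}{\xi_t(z)^2}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}h_{g_1,I}\,h_{g_2,J}^\sigma.
\]
We claim that $H+H^\sigma+2T$ is holomorphic at $a$. The products contribute
\[
\sum\big(h_{g_1,I}+h_{g_1,I}^\sigma\big)\big(h_{g_2,J}+h_{g_2,J}^\sigma\big),
\]
which is holomorphic by the linear loop equations. Suppose that $(g,n)\neq(1,1)$. The remaining terms are then obtained by summing $\Omega_{g-1,n+1}(z,t;z',t;\zz_S)/(\xi_t(z)\xi_t(z'))$ over both sheets in each variable and setting $z'=z$. Before we set $z'=z$, this sum has no pole along $z'=z$ or $z'=\sigma(z)$ by Proposition~\ref{prop:diagonal}, and none along $z=a$ or $z'=a$ by Proposition~\ref{prop:poles}. So it is holomorphic near $(a,a)$.

If $(g,n)=(1,1)$, we use instead the fact that
\[
B(z,z')+B(z,\sigma(z'))-\frac{\dd x_t(z)\,\dd x_t(z')}{(x_t(z)-x_t(z'))^2}
\]
is holomorphic near $(a,a)$. This is immediate in a local coordinate $\zeta$ for which $x_t=x_t(a)+\zeta^2$. Summing over both sheets in $z$ gives a holomorphic bidifferential that is invariant in each variable, and hence divisible by $\xi_t(z)\xi_t(z')$. The claim follows in this case too.

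We deduce that $T$ is holomorphic at $a$. Separating the terms that contain $h_{0,\emptyset}=y$ yields
\[
T=\frac{\R_t(z,\sigma(z))}{\xi_t(z)^2}+y\,(h+h^\sigma)-(y-y^\sigma)\,h.
\]
So $(y-y^\sigma)h-\R_t(z,\sigma(z))/\xi_t^2$ is holomorphic at $a$. To conclude, multiply by $\xi_t/(y-y^\sigma)$, which is holomorphic because $\dd y(a)\neq0$.
\end{proof}

\begin{lemma} \label{lem:diagonal}
For $j=2,\ldots,n$, we have
\[
\Res_{z=z_j}\frac{\dd z_1}{z_1-z}\,\Omega_{g,n}(z,t_1;\zz_S)=\frac12\int_{t_j}^{t_1}\bigg[\Res_{z=z_j}B(z_1,z)\,\frac{\R_s(z,z)}{\xi_s(z)^2}\bigg]\dd s.
\]
\end{lemma}

\begin{proof}
Let $\Pi(s)$ be the left side with $t_1$ replaced by $s$. Since $\xi_s(z_j)\neq0$, it is a smooth function of $s>0$. By Proposition~\ref{prop:diagonal}, we have $\Pi(t_j)=0$. The point $z_j$ does not move with $s$, so equations~\eqref{eq:flow} and~\eqref{eq:HR} give
\[
\Pi'(s)=-\frac12\Res_{z=z_j}\frac{\dd z_1}{z_1-z}\ \dd_z\bigg[\frac{\R_s(z,z)}{\xi_s(z)^2}\bigg]=\frac12\Res_{z=z_j}B(z_1,z)\,\frac{\R_s(z,z)}{\xi_s(z)^2}.
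\]
The second equality is an integration by parts. Now integrate from $t_j$ to $t_1$.
\end{proof}

\appendix

\section{Table of Wilson loop cumulants} \label{sec:table}

The following values are for $U_0=I$ and $t_1\leq t_2\leq t_3$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccl} \toprule
$g$ & $(k_1,\ldots,k_n)$ & $W_{g,n}\times\exp\big(\frac12\sum|k_i|t_i\big)$ \\ \midrule
0 & $(1)$ & $1$ \\
0 & $(2)$ & $1-t_1$ \\
0 & $(3)$ & $1-3t_1+\frac32t_1^2$ \\ \midrule
0 & $(1,1)$ & $\frac12t_1^2-t_1$ \\
0 & $(1,-1)$ & $e^{t_1}-1$ \\
0 & $(1,2)$ & $-2t_1+2t_1^2-\frac13t_1^3+t_2\,(2t_1-t_1^2)$ \\ \midrule
0 & $(1,1,1)$ & $(t_1+2t_2)\big(t_1-t_1^2+\frac16t_1^3\big)+t_2^2\big(\frac12t_1^2-t_1\big)$ \\ \midrule
1 & $(2)$ & $\frac12t_1^2-\frac16t_1^3$ \\
1 & $(1,1)$ & $\frac1{24}t_1^4-\frac16t_1^3$ \\ \bottomrule
\end{tabular}
\end{center}

\begin{small}
\begin{thebibliography}{99}

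\bibitem{abdks22} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. A universal formula for the $x-y$ swap in topological recursion. arXiv:2212.00320.

\bibitem{abdks23} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Topological recursion, symplectic duality, and generalized fully simple maps. arXiv:2304.11687.

\bibitem{bia} P.~Biane. Free Brownian motion, free stochastic calculus and random matrices. In \emph{Free probability theory}, Fields Inst. Commun. 12, 1997.

\bibitem{bor-cor} A.~Borodin and I.~Corwin. Macdonald processes. \emph{Probab. Theory Related Fields} 158, 2014.

\bibitem{bdklm} G.~Borot, N.~Do, M.~Karev, D.~Lewa\'nski and E.~Moskovsky. Double Hurwitz numbers: polynomiality, topological recursion and intersection theory. \emph{Math. Ann.} 387, 2023.

\bibitem{bor-eyn-ora} G.~Borot, B.~Eynard and N.~Orantin. Abstract loop equations, topological recursion and new applications. \emph{Commun. Number Theory Phys.} 9, 2015.

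\bibitem{bdks22} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions. \emph{J. \'Ec. polytech. Math.} 9, 2022.

\bibitem{bdks24} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type. \emph{J. Lond. Math. Soc.} 109, 2024.

\bibitem{ceb-kem} G.~C\'ebron and T.~Kemp. Fluctuations of Brownian motions on $\mathbb{GL}_N$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022.

\bibitem{che-eyn} L.~Chekhov and B.~Eynard. Hermitian matrix model free energy: Feynman graph technique for all genera. \emph{J. High Energy Phys.}, 2006.

\bibitem{dah} A.~Dahlqvist. Free energies and fluctuations for the unitary Brownian motion. \emph{Comm. Math. Phys.} 348, 2016.

\bibitem{do-kar} N.~Do and M.~Karev. Towards the topological recursion for double Hurwitz numbers. In Proc. Sympos. Pure Math. 100, 2018.

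\bibitem{dri} B.~K.~Driver. YM$_2$: continuum expectations, lattice convergence, and lassos. \emph{Comm. Math. Phys.} 123, 1989.

\bibitem{dur-ole} B.~Durhuus and P.~Olesen. The spectral density for two-dimensional continuum QCD. \emph{Nuclear Phys. B} 184, 1981.

\bibitem{eyn-mul-saf} B.~Eynard, M.~Mulase and B.~Safnuk. The Laplace transform of the cut-and-join equation and the Bouchard--Mari\~no conjecture on Hurwitz numbers. \emph{Publ. Res. Inst. Math. Sci.} 47, 2011.

\bibitem{eyn-ora} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. \emph{Commun. Number Theory Phys.} 1, 2007.

\bibitem{eyn-pra} B.~Eynard and A.~Prats Ferrer. Topological expansion of the chain of matrices. \emph{J. High Energy Phys.}, 2009.

\bibitem{gro-tay} D.~J.~Gross and W.~Taylor. Twists and Wilson loops in the string theory of two-dimensional QCD. \emph{Nuclear Phys. B} 403, 1993.

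\bibitem{hah-kra} M.~A.~Hahn and R.~Kramer. Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers. arXiv:2603.06094.

\bibitem{lev08} T.~L\'evy. Schur--Weyl duality and the he
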